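# Stable and optimal autoresonance in chains of damped-driven oscillators with arbitrary time delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy-based theory of autoresonance is developed for chains of Duffing-Ueda oscillators without expanding the time delays or constraining the parameters. Autoresonant solutions are proved to exist for every damping coefficient $\eta>0$, coupling, and set of delays. Their energy grows as $e^{4\eta t/3}$, and they asymptotically attain a bound on the energy that any force can deliver at a given cost. The critical damping of the small-delay theory separates a global maximum of the energy functional from a saddle, but it does not limit the growth. For all but countably many delays, a sharp criterion is obtained for nonlinear stability when the force is prescribed as a function of time. Solutions with generic amplitudes are stable at any coupling strength $\lambda$, whereas the antiphase mode of a ring loses stability at $\lambda=\eta^2/6$. The results extend to quenched delay disorder and to driving at a single site.

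*Introduction.*— In autoresonance (AR), a nonlinear oscillator stays locked to a drive of changing frequency and so keeps gaining energy [1,2]. Most work, including that on chains [3] and on delayed feedback [4], starts from a chirped harmonic force. Stable locking with unbounded energy growth has been proved for planar systems under decaying power-law chirps, while the multidimensional case was set aside there because of small denominators [5]. A second approach obtains the force from a variational principle. Hübler and co-workers showed that the most efficient force on a damped oscillator is $2\eta\dot u$, which retraces the free decay backwards, and that it obeys the adjoint variational equation [6,7]. Chacón's energy-based AR (EBAR) theory gives the same force, together with elliptic-function solutions [8].

Chacón, Palmero, Martínez, and Roy extended the EBAR theory to chains with a retarded force $\alpha u_n(t-\tau)$ [9]. They expanded this force to second order in $\tau$ and found exact solutions for special spatial patterns, on one surface of parameter space. They predicted amplification for $\eta>\alpha\tau$ and extinction for $\eta<\alpha\tau$, and treated delay disorder in a mean-field approximation. Stability was not analyzed. Moreover, the expansion requires $\tau$ to be much shorter than the oscillation period, which tends to zero during AR. The delayed Duffing equation is known to behave very differently in that regime [10]. This leaves a basic question: does the true delayed chain have AR solutions, and will it follow them when the AR force is applied?

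*Theory.*— This Letter answers both parts for the system
$$
\ddot u_n+\eta\dot u_n+V'(u_n)+\alpha_nu_n(t-\tau_n)+(Lu)_n=F_n(t),\qquad n=1,\dots,N, \tag{1}
$$
where $\eta>0$, $\alpha_n,\tau_n\ge0$, and $L$ is any real symmetric matrix. The chain of Ref. [9] has $L=-\lambda\Delta_d$, with $\Delta_d$ the discrete Laplacian. We call site $n$ *delayed* if $\alpha_n\tau_n>0$. At any other site we absorb $\alpha_n$ into $L_{nn}$. We write $\tau_*=\max_n\tau_n$.

The energy $E=\sum_n[\dot u_n^2/2+V(u_n)+\alpha_nu_n^2/2]+u\cdot Lu/2$ obeys
$$
\dot E=P[u]\equiv\sum_n\dot u_n\Big[F_n-\eta\dot u_n+\alpha_n\int_{t-\tau_n}^t\dot u_n\,dt'\Big]. \tag{2}
$$
As in Refs. [8,9], we vary the path in $\int P\,dt$ at fixed force. Let $h$ vanish in the remote past, with $v=\dot h$ smooth and compactly supported. Since $P$ is quadratic, exchanging the order of integration and using Plancherel's theorem gives the exact identity
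$$
\begin{aligned}
\int(P[U+h]-P[U])\,dt={}&\sum_n\int v_n\big\{F_n-2\eta\dot U_n-\alpha_n[U_n(t-\tau_n)-U_n(t+\tau_n)]\big\}\,dt\\
&-\sum_n\int\Big(\eta-\alpha_n\frac{\sin\omega\tau_n}{\omega}\Big)|\hat v_n(\omega)|^2\frac{d\omega}{2\pi}.
\end{aligned}\tag{3}
$$
Setting the first variation to zero and using Eq. (1) yields the AR force and the AR equation:
$$
F_n^{AR}=2\eta\dot U_n+\alpha_n[U_n(t-\tau_n)-U_n(t+\tau_n)], \tag{4}
$$
$$
\ddot U_n-\eta\dot U_n+V'(U_n)+\alpha_nU_n(t+\tau_n)+(LU)_n=0. \tag{5}
$$
Advanced arguments are usual in variational problems with delay [11]. They cause no difficulty here, because the force is computed beforehand. Equation (5) is the time reversal of the unforced Eq. (1), as in the case without delay [6]. Expanding Eqs. (4) and (5) to second order in $\tau$ recovers the AR equations of Ref. [9].

The weight $\eta-\alpha_n\sin(\omega\tau_n)/\omega$ in Eq. (3) has its unique minimum $\eta-\alpha_n\tau_n$ at $\omega=0$ for a delayed site, and it tends to $\eta$ as $|\omega|\to\infty$. This proves our first result, for any on-site potential.

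**Result 1.** *A solution of Eqs. (4) and (5) is the strict global maximizer of the energy functional over these variations if and only if $\eta\ge\eta_c\equiv\max_n\alpha_n\tau_n$. For $\eta<\eta_c$ it is a saddle, and never a minimum.*

*Duffing-Ueda oscillators with time-delayed feedback.*— From now on $V'(u)=\beta u^3$ with $\beta>0$. Result 1 compares paths under one force. In applications one needs to compare different forces, and the following bound does so. It is proved in part A of the Supplemental Material (SM).

**Result 2.** *For every $\epsilon>0$ and every initial history there is a constant $C$ such that, for every locally square-integrable force and every $T\ge0$,*
$$
E(T)\le\frac{1+\epsilon}{4\eta}\int_0^T|F|^2\,dt+C. \tag{6}
$$

To describe the AR solutions, put
$$
s=e^{\eta t/3},\qquad q_n=e^{\eta\tau_n/3},\qquad c(\theta)=\operatorname{cn}(\theta;1/2).
$$
The function $c$ has period $4K$ and satisfies $c''=-c^3$ and $2c'^2+c^4=1$. Primes denote derivatives with respect to the argument.

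We call $\rho>0$ *resonant* if it is a ratio of two odd integers. We call it *Diophantine* if $|k\rho-l|\ge\nu e^{-k-l}$ for some $\nu>0$ and all odd $k,l>0$. By the Borel-Cantelli lemma, almost every $\rho$ is Diophantine. Two distinct sites are *coupled* if $L_{nm}\neq0$.

**Result 3.** *For all values of the parameters and all $\gamma_1,\dots,\gamma_N>0$, Eq. (5) has a solution on the whole time axis such that, as $t\to\infty$,*
$$
\begin{gathered}
U_n=\frac{\eta s}{3\sqrt\beta}\,w_n(s),\qquad w_n=r_nc(\theta_n),\qquad w_n'=r_n^2c'(\theta_n),\\
r_n=\gamma_n+O(1/s),\qquad \theta_n'=\gamma_n+O(1/s).
\end{gathered}\tag{7}
$$
*Every solution of this form satisfies*
$$
E(T)=\frac{\eta^4}{324\beta}\sum_n\gamma_n^4\,e^{4\eta T/3}\,[1+O(e^{-\eta T/3})]
=\frac{1+O(e^{-\eta T/3})}{4\eta}\int_0^T|F^{AR}|^2dt. \tag{8}
$$
*If $\gamma_n/\gamma_m$ is Diophantine for all coupled pairs, and $q_n$ is Diophantine at all delayed sites, then arbitrary phases $\phi_n$ can also be prescribed:*
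$$
\theta_n=\gamma_ns+\phi_n+O(1/s). \tag{9}
$$

In the proofs we measure time in units of $3/\eta$ and displacement in units of $\eta/(3\sqrt\beta)$. Then $\eta=3$, $\beta=1$, and $s=e^t$, while $L$ and $\alpha_n$ are multiplied by $9/\eta^2$. The substitution $U=sw(s)$, which also underlies the exact solutions of Refs. [8,9], turns Eq. (5) into
$$
w_n''+w_n^3=-s^{-2}g_n,\qquad g_n=(\hat Lw)_n+\alpha_nq_nw_n(q_ns),\qquad \hat L=L-2I. \tag{10}
$$
In the variables of Eq. (7) this reads
$$
r_n'=-\frac{g_nc'(\theta_n)}{s^2r_n},\qquad \theta_n'=r_n+\frac{g_nc(\theta_n)}{s^2r_n^2}. \tag{11}
$$
At $\tau=0$, the parameter constraint of Ref. [9] is the condition $g=0$. It is not needed, because $s^{-2}$ is integrable. Part B of the SM uses this fact to solve Eq. (11) from $s=\infty$.

The first equality in Eq. (8) follows from $\dot U=s^2w'+sw$, which gives $E=s^4\sum_nr_n^4/4+O(s^3)$. For the second, Eq. (4) gives $F^{AR}=2\eta\dot U+O(s)$. Hence $P=|F^{AR}|^2/(4\eta)+O(s^3)$, and we integrate.

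Thus the constant $1/(4\eta)$ in Eq. (6) is sharp, and the AR force attains it for every delay, even when $\eta<\eta_c$. The growth exponent does not depend on the delays or the coupling. The reduced growth rate and the extinction of AR found in Ref. [9] are properties of the truncated equation.

The truncated force can also fail where it is predicted to work. If $F=2(\eta-\alpha\tau)\dot u$ is applied as feedback to the true homogeneous chain, the net damping is $2\alpha\tau-\eta$. Result 2 with zero force then shows that all motions are bounded for $\alpha\tau<\eta<2\alpha\tau$.

*Stability of the AR solutions.*— We now apply $F^{AR}(t)$ as a prescribed function of time, with no feedback. Stability is delicate, because the force is in phase with the velocity. To leading order the power input is then at a maximum with respect to the phase, so the usual restoring mechanism of phase locking is absent.

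Let $\langle\chi\rangle=\lim_{s\to\infty}s^{-1}\int^s\chi$. For coupled pairs set $\Gamma_{nm}=\langle c'(\theta_n)c'(\theta_m)\rangle$, and define the symmetric matrix
$$
M_{nm}=-L_{nm}\Gamma_{nm}\quad(n\ne m),\qquad M_{nn}=\sum_{m\ne n}L_{nm}\Gamma_{nm}\frac{\gamma_m^2}{\gamma_n^2}. \tag{12}
$$
Its largest eigenvalue $\mu$ is nonnegative, since $M$ annihilates the vector $(\gamma_n^2)$. We measure deviations by
$$
d(t)=|u-U|+e^{-\eta t/3}|\dot u-\dot U|,
$$
so that the velocity error is scaled by the growing frequency.

**Result 4.** *Let $U$ be an AR solution of the form (7) for which the means $\Gamma_{nm}$ exist. Suppose that $q_n$ is nonresonant at every delayed site.*

*(a) If $\mu<2\eta^2/9$, then $U$ is exponentially stable in the full nonlinear system (1). Precisely, fix any $t_0$ and any*
$$
0<\kappa<\kappa_*\equiv\eta/2-\sqrt{\eta^2/36+\mu}. \tag{13}
$$
*Every initial history at a sufficiently small $C^1$ distance $\epsilon_0$ from $U$ on $[t_0-\tau_*,t_0]$ gives $d(t)\le C\epsilon_0e^{-\kappa(t-t_0)}$ for all $t\ge t_0$.*

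*(b) If $\mu>2\eta^2/9$, then $U$ is unstable. There are $d_0>0$ and arbitrarily late times at which an arbitrarily small velocity kick at one site leads to $d\ge d_0$.*

The proof reduces the perturbation equation to one with constant coefficients. In the rescaled units, put $u-U=s^{-2}z(s)$. Equation (1) gives exactly
$$
z_n''+3w_n^2z_n=f_n\equiv-s^{-2}\big[(\hat Lz)_n+\alpha_nq_n^2z_n(s/q_n)\big]-3s^{-3}w_nz_n^2-s^{-6}z_n^3. \tag{14}
$$
Introduce a phase-like variable, an energy-like variable, and a quadratic correction to the latter:
$$
\Psi_n=2w_n'z_n-w_nz_n',\qquad J_n=w_n'z_n'-w_n''z_n,\qquad R_n=\tfrac12s^{-3}(z_n'^2+3w_n^2z_n^2).
$$
With $W_n=2w_n'^2-w_nw_n''=\gamma_n^4+O(1/s)$, the inverse relations are
$$
W_nz_n=w_n'\Psi_n+w_nJ_n,\qquad W_nz_n'=w_n''\Psi_n+2w_n'J_n. \tag{15}
$$
We differentiate, using Eq. (10), its derivative, and Eq. (14):
$$
\Psi_n'=J_n-3s^{-2}g_nz_n-w_nf_n, \tag{16}
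$$
$$
\begin{aligned}
(J_n+R_n)'={}&s^{-2}\sum_{m\ne n}L_{nm}(w_m'z_n-w_n'z_m)+s^{-2}\alpha_nq_n^2\big[w_n'(q_ns)z_n-w_n'z_n(s/q_n)\big]\\
&-2s^{-3}g_nz_n+s^{-3}z_n'f_n-s^{-6}w_n'z_n^3-3R_n/s.
\end{aligned}\tag{17}
$$
Two cancellations occur in Eq. (17). The diagonal of $\hat L$ drops out. Also, $R_n'$ removes the term $-3s^{-3}w_nw_n'z_n^2$, which would otherwise be too large for the estimates below.

Now set
$$
x_n=\frac{\Psi_n}{\gamma_n^2s^2},\qquad p_n=\frac{J_n}{\gamma_n^2s},\qquad y_n=p_n+\frac{R_n}{\gamma_n^2s}.
$$
Write $X=(x,p)$, and let $\|X\|$ be the supremum of $|X|$ over $[t-2\tau_*,t]$. For large $t$ and $\|X\|\le1$, Eqs. (14) and (15) give
$$
\begin{gathered}
z_n=s^2[c'(\theta_n)x_n+O(|X|/s)],\qquad z'=O(s^2|X|),\\
y=p+O(|X|^2),\qquad f=O(\|X\|+s\|X\|^2).
\end{gathered}
$$
They also give $C^{-1}|x|\le d\le C|X|$. Equations (16) and (17) therefore become, up to errors $O(e^{-t}\|X\|+\|X\|^2)$,
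$$
\begin{aligned}
\dot x_n&=-2x_n+y_n,\\
\dot y_n&=-y_n+\sum_{m\ne n}L_{nm}c'(\theta_n)c'(\theta_m)\Big(\frac{\gamma_m^2}{\gamma_n^2}x_n-x_m\Big)\\
&\quad+\alpha_nc'(\theta_n)\big[q_n^2c'(\theta_n^+)x_n-c'(\theta_n^-)x_n(t-\tau_n)\big],
\end{aligned}\tag{18}
$$
where $\theta_n^\pm=\theta_n(q_n^{\pm1}s)$.

The delayed signal oscillates more slowly than the present one by the fixed factor $q_n$. For nonresonant $q_n$, the coefficients in the last line thus have zero mean (SM, part B). The averaged system is
$$
\ddot x+3\dot x+2x=Mx. \tag{19}
$$
Its exponents are $-3/2\pm\sqrt{1/4+\mu_j}$, where the $\mu_j$ are the eigenvalues of $M$. In the original units this gives Eq. (13) and the threshold $2\eta^2/9$. Part C of the SM justifies the averaging and controls the nonlinear terms, completing the proof.

If the ratios $\gamma_n/\gamma_m$ of coupled pairs are nonresonant, all $\Gamma_{nm}$ vanish and $M=0$. **These solutions are stable for every coupling strength and every $\eta>0$, with $\kappa_*=\eta/3$.**

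The criterion also settles the symmetric patterns of a homogeneous ring with $L=-\lambda\Delta_d$, $\lambda\ge0$, and either no delay or nonresonant $q$. Each pattern below is built from Result 3 with $N=1$. We use $\langle c'^2\rangle=1/3$, which follows from $\langle c'^2\rangle=\langle c^4\rangle$ and $2c'^2+c^4=1$.

- **In-phase mode**, $U_n=U$. Here $\Gamma_{n,n+1}=1/3$ and $M=\lambda\Delta_d/3$, so $\mu=0$. The mode is stable for all $\lambda$.
- **Antiphase mode**, $U_n=(-1)^nU$, with $N\ge4$ even. Here $M=-\lambda\Delta_d/3$ and $\mu=4\lambda/3$. The mode is stable for $\lambda<\eta^2/6$ and unstable for $\lambda>\eta^2/6$.
- **Four-site pattern of Ref. [9]**, $U_{n+2}=-U_n$, with $N$ a multiple of 4 and $\theta_{n+1}-\theta_n\to K$. The two sublattices decouple. By Eq. (9), the pattern exists without any parameter constraint if $\tau=0$ or $q$ is Diophantine. Since $c'$ has only odd harmonics, $\Gamma_{n,n+1}=0$. The pattern is stable for all $\lambda$.

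*Time-delay disorder.*— Let $\alpha_n=\alpha>0$, and let the $\tau_n$ be independent and uniform on $[0,\tau_{\max}]$. No mean-field approximation is needed, because the results above apply to each realization.

With probability one, every $q_n$ is Diophantine. For almost all amplitudes and for all phases there is then an AR solution satisfying Eqs. (7)–(9). It is stable, it asymptotically attains the bound (6), and its energy exponent is $4\eta/3$ for every $\tau_{\max}$.

Disorder does affect the variational character of the solution. By Result 1, it is a global maximizer with probability
$$
\big[\min\{1,\eta/(\alpha\tau_{\max})\}\big]^N. \tag{20}
$$
In a long chain this threshold is $\alpha\tau_{\max}$, set by the largest delay. For small $\tau_{\max}$ it is about twice the mean-field value of Ref. [9].

*Localized driving.*— Forcing a single site was studied numerically in Ref. [9]. The present method shows that this entails no asymptotic loss of efficiency. Split the sites into a nonempty driven set $D$ and an undriven set $Q$, and write $L_{DD}$, $L_{DQ}$, and so on for the blocks of $L$.

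**Result 5.** *Let $U$ be an AR solution of the subchain $D$, with matrix $L_{DD}$, that satisfies the hypotheses of Result 4(a). Suppose that $\eta>\alpha_m\tau_m$ for all $m\in Q$, and that $L_{QQ}+\operatorname{diag}(\alpha_m)_{m\in Q}$ is positive definite. Apply $F^{AR}$ on $D$ and no force on $Q$.*

*For every sufficiently late starting time there is a nonempty open set of initial histories with the following behavior. The deviation $d$ on $D$ and the displacements on $Q$ decay exponentially, the velocities on $Q$ stay bounded, and*
$$
E(T)\Big/\int^T|F^{AR}|^2dt\ \longrightarrow\ \frac1{4\eta}.
$$

The proof is in part D of the SM. Positive definiteness is automatic for a chain or ring with $\lambda>0$. For a single driven site $M=0$, so that site needs only a nonresonant delay. The critical damping $\alpha\tau$ now has a dynamical role: exceeding it ensures that the *undriven* part of the chain is stable.

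*Conclusions.*— With the delays kept exact, the EBAR equations of the Duffing-Ueda chain have growing solutions for all parameters. These solutions are asymptotically optimal among all forces, and an explicit eigenvalue decides their stability. This removes the small-delay expansion, the parameter constraint, the restriction to special patterns, and the mean-field step of Ref. [9]. To our knowledge, it also gives the first proof that EBAR forces sustain unbounded growth stably without feedback.

The stability results are local, and the formulas for the solutions describe large amplitudes. We have not decided stability for the countably many resonant delays or at $\mu=2\eta^2/9$. The chaos suppression studied in Ref. [9] is not addressed here.

## Supplemental Material

**A. Proof of Result 2.** Let $0<\epsilon<\min(1/2,\eta/4)$, and define
$$
E_0=\frac{|\dot u|^2}{2}+\frac\beta4\sum_nu_n^4,\qquad H=E_0+\epsilon\,u\cdot\dot u,\qquad G_n=-(Lu)_n-\alpha_nu_n(t-\tau_n).
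$$
Both $|H-E_0|$ and $|E-E_0|$ are at most $\epsilon E_0+C$. From Eq. (1),
$$
\dot H=(\dot u+\epsilon u)\cdot(F+G)-(\eta-\epsilon)|\dot u|^2-\epsilon\eta\,u\cdot\dot u-\epsilon\beta\sum_nu_n^4.
$$
We use Young's inequality in the forms
$$
\dot u\cdot F\le\frac{|F|^2}{4(\eta-4\epsilon)}+(\eta-4\epsilon)|\dot u|^2,\qquad \epsilon u\cdot F\le\epsilon|F|^2+\frac\epsilon4|u|^2.
$$
Likewise, each of $\dot u\cdot G$ and $\epsilon\eta|u\cdot\dot u|$ is at most $\epsilon|\dot u|^2+C(|u|^2+|G|^2)$. With $k_\epsilon=\epsilon+1/[4(\eta-4\epsilon)]$, we get
$$
\dot H\le k_\epsilon|F|^2-\epsilon|\dot u|^2-\epsilon\beta\sum_nu_n^4+C_1\sum_n\big[u_n^2+u_n^2(t-\tau_n)\big].
$$
The functional $B=C_1\sum_n\int_{t-\tau_n}^te^{t'-t+\tau_n}u_n^2(t')\,dt'\ge0$ satisfies
$$
\dot B=C_1\sum_n[e^{\tau_n}u_n^2-u_n^2(t-\tau_n)]-B.
$$
Adding the two relations cancels the delayed terms. The remaining quadratic terms are absorbed by half of the quartic term, up to a constant. Therefore
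$$
\frac{d}{dt}(H+B)\le k_\epsilon|F|^2-\epsilon(H+B)+C.
$$
Integration gives $H(T)\le k_\epsilon\int_0^T|F|^2dt+C$, with $C$ independent of $F$ and $T$. Since $k_\epsilon\to1/(4\eta)$ as $\epsilon\to0$, Eq. (6) follows after renaming $\epsilon$. In particular, solutions of Eq. (1) never blow up. ∎

**B. Averages and proof of Result 3.** The Fourier series of $c$ contains only the harmonics $e^{i\pi k\theta/2K}$ with $k$ odd, and its coefficients are $O(e^{-\pi|k|/2})$ [12].

Suppose that $\Theta_j'=\nu_j+O(1/s)$ with $\nu_j>0$, for $j=1,2$. Let $\chi$ be a product of two factors, each equal to $c$ or $c'$, evaluated at $\Theta_1$ and $\Theta_2$ respectively. Then:

(i) If $\nu_1/\nu_2$ is nonresonant, $\langle\chi\rangle=0$.

(ii) If $\nu_1/\nu_2$ is Diophantine, $\big|\int_s^S\sigma^{-2}\chi\,d\sigma\big|\le Cs^{-2}$, uniformly in $S\geq s$.

To see this, expand $\chi$ as a uniformly convergent series of terms $e^{i\Phi}$, where $\Phi=\pi(k\Theta_1+l\Theta_2)/2K$ with $k,l$ odd. Let $\omega=\pi(k\nu_1+l\nu_2)/2K$, which is nonzero. We have
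$$
e^{i\Phi}=\frac{(e^{i\Phi})'}{i\omega}+\Big(1-\frac{\Phi'}{\omega}\Big)e^{i\Phi},\qquad |\Phi'-\omega|\le\frac{C(|k|+|l|)}{s}.
$$
Each term therefore has zero mean, which proves (i). Integration by parts gives
$$
\Big|\int_s^S\sigma^{-2}e^{i\Phi}d\sigma\Big|\le\frac{C(|k|+|l|)}{|\omega|s^2}.
$$
In case (ii), $|\omega|^{-1}\le Ce^{|k|+|l|}$. The series of these bounds, weighted by the Fourier coefficients, converges because $\pi/2>1$. The same argument shows that a smooth periodic function of a single phase has its ordinary period average as its mean.

To construct the solution, take a large $S$ and set $r_n=\gamma_n$ and $\theta_n=\gamma_ns+\phi_n$ for $s\ge S$. Solve Eq. (11) backwards from $S$. The method of steps applies, since $q_n>1$ at delayed sites.

As long as $\gamma_n/2\le r_n\le2\gamma_n$ for all $n$, the function $g$ is bounded. Hence $|r_n'|\le Cs^{-2}$, and
$$
|r_n-\gamma_n|+|\theta_n'-\gamma_n|\le C/s, \tag{S1}
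$$
with $C$ independent of $S$. If $s_0$ is large enough, Eq. (S1) keeps each $r_n$ strictly inside its interval, so the solution exists on $[s_0,\infty)$.

The functions $w,w',w''$ are bounded uniformly in $S$. By the Arzelà-Ascoli theorem, $(w,w')$ converges locally uniformly along a sequence $S\to\infty$. The limit solves Eq. (10) and satisfies Eq. (7). It extends to all earlier times because $U(-t)$ solves the unforced Eq. (1), whose solutions are global by part A.

Now assume the Diophantine conditions. By Eqs. (11) and (S1), up to $O(s^{-3})$, $r_n'$ is $s^{-2}$ times a linear combination with constant coefficients of
$$
c'(\theta_n)c(\theta_m)\ \ (m\ne n),\qquad c'(\theta_n)c(\theta_n^+),\qquad c'(\theta_n)c(\theta_n).
$$
Statement (ii) applies to the first two types. The third equals $(2\gamma_n)^{-1}\frac{d}{ds}c^2(\theta_n)+O(1/s)$, so it obeys the same bound. Thus $r_n-\gamma_n=O(s^{-2})$ uniformly in $S$, and Eq. (11) gives $\theta_n'-\gamma_n=O(s^{-2})$. Integrating from $S$ gives Eq. (9) uniformly in $S$, and hence in the limit. ∎

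**C. Completion of the proof of Result 4.** By statement (i), the second equation in (18) has the form
$$
\dot y=-y+Mx+\sum_{j=0}^N\chi_j\,x(t-\tau_j),
$$
where $\tau_0=0$ and the matrices $\chi_j$ are bounded with zero mean. Define
$$
\Pi_j(t)=s\int_s^\infty\sigma^{-2}\chi_j\,d\sigma .
$$
Integration by parts shows that $\Pi_j\to0$, and differentiation gives $\dot\Pi_j=\Pi_j-\chi_j$. Put
$$
Y=\Big(x,\ y+\sum_j\Pi_j\,x(t-\tau_j)\Big).
$$
The oscillating terms cancel in $\dot Y$. Since $\dot x(t-\tau_j)=O(\|X\|)$ by Eq. (18), we obtain
$$
\dot Y=AY+\mathcal R,\qquad A=\begin{pmatrix}-2I&I\\M&-I\end{pmatrix},\qquad |\mathcal R|+|Y-X|\le C(\delta(t)+\|X\|)\|X\|. \tag{S2}
$$
Here $\delta(t)\to0$, and $\delta$ does not depend on the perturbation.

*(a) Stability.* Choose $\kappa_1\in(\kappa,\kappa_*)$, so that $\|e^{At}\|\le Ce^{-\kappa_1t}$. Fix a small $\epsilon$, and take $t_1\ge t_0+2\tau_*$ so large that $\delta\le\epsilon$ for $t\ge t_1$. Let
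$$
m(t)=\sup_{t_1-2\tau_*\le t'\le t}e^{\kappa(t'-t_1)}|X(t')|.
$$
While $m\le\epsilon$, variation of constants in Eq. (S2) gives
$$
m(t)\le C\|X\|_{t_1}+C\epsilon\,m(t), \tag{S3}
$$
where $C$ is independent of $\epsilon$ and $t_1$. Choose $\epsilon$ with $C\epsilon<1/2$. If $\|X\|_{t_1}$ is small enough, continuity then gives $m(t)\le2C\|X\|_{t_1}<\epsilon$ for all $t\ge t_1$. Lipschitz dependence on the initial history over the finite interval $[t_0,t_1]$ bounds $\|X\|_{t_1}$ by a constant times $\epsilon_0$. Since $d\le C|X|$, part (a) follows.

*(b) Instability.* Now $\zeta=-3/2+\sqrt{1/4+\mu}>0$ is a semisimple eigenvalue of $A$, and all other eigenvalues have smaller real part. Its right and left eigenvectors are $(e,(\zeta+2)e)$ and $((\zeta+1)e,e)$, where $Me=\mu e$. Split $Y=Y^++Y^-$ along this eigenspace and its invariant complement. On the complement, choose a norm in which the growth rate is at most some $\zeta'<\zeta$.

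Pick a site $n$ at which some such $e$ is nonzero. Let $t_1$ be a late zero of $w_n$. Take $u=U$ before $t_1$, and kick $\dot u_n$ at $t_1$. Because $w_n=0$ there, $x$ is continuous and only the $n$th components of $p$ and $y$ jump. Thus Eq. (S2) holds for $t>t_1$. Initially $Y^+\ne0$, and $\varrho=|Y^-|/|Y^+|$ has a value $\varrho_0$ independent of $t_1$ and of the size of the kick.

Fix a small $\epsilon$, and take $t_1$ so late that $\delta\le\epsilon$. As long as $|Y^+|\le\epsilon$, $|Y^+|$ is nondecreasing, and $\varrho\le\varrho_0+1$, Eq. (S2) gives $\|X\|\le C|Y^+|$. Consequently,
$$
\frac{d}{dt}\ln|Y^+|=\zeta+O(\epsilon),\qquad \dot\varrho\le-(\zeta-\zeta')\varrho+C\epsilon.
$$
These inequalities preserve the last two conditions until $|Y^+|=\epsilon$, which occurs in finite time. That time tends to infinity as the kick tends to zero, so $\varrho=O(\epsilon)$ when it is reached. The form of the right eigenvectors then gives $|x|\ge\epsilon/C$. Since $d\ge|x|/C$, part (b) follows. ∎

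**D. Proof of Result 5.** We first show that the linear undriven block is exponentially stable. Suppose it has a characteristic root $\zeta$ with $\operatorname{Re}\zeta\ge0$ and unit null vector $e$. Put $k_0=\bar e\cdot(L_{QQ}+\operatorname{diag}\alpha_m)e>0$. Then $\zeta\ne0$ and
$$
\zeta+\eta+\frac{k_0}{\zeta}=\sum_{m\in Q}\alpha_m|e_m|^2\,\frac{1-e^{-\zeta\tau_m}}{\zeta}.
$$
The left side has real part at least $\eta$. The right side has modulus at most $\max_{m\in Q}\alpha_m\tau_m<\eta$. This is a contradiction.

Next we remove the large oscillating force that $D$ exerts on $Q$. Let $c_1$ and $c_2$ be the periodic zero-mean functions with $c_1'=c$ and $c_2'=c_1$. In the rescaled units, set
$$
a_n=c_1(\theta_n),\qquad b_n=\frac{c_2(\theta_n)}{sr_n},\qquad n\in D.
$$
Equation (11) gives $\dot a=U+O(e^{-t})$, $\dot b=a+O(e^{-t})$, and $b=O(e^{-t})$. Define
$$
v=u_Q+L_{QD}b,\qquad h=\dot u_Q+L_{QD}(a-3b),
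$$
and enlarge $X$ to $(x,p,v,h)$. For $\|X\|\le1$, the undriven equations become
$$
\begin{aligned}
\dot v_m&=h_m+O(e^{-t}),\\
\dot h_m&=-3h_m-(L_{QQ}v)_m-\alpha_mv_m(t-\tau_m)-\sum_{n\in D}L_{mn}c'(\theta_n)x_n+O(e^{-t}+|v|^3).
\end{aligned}
$$
On $D$, the function $f$ of Eq. (14) gains the term $-L_{DQ}u_Q$. By Eqs. (16) and (17), this adds $O(e^{-t})$ to $\dot x_n$ and $-c'(\theta_n)(L_{DQ}v)_n+O(e^{-t})$ to $\dot y_n$.

Both cross-couplings have coefficients $c'(\theta_n)$, which have zero mean. They multiply $x$ or $v$, whose derivatives are $O(\|X\|+e^{-t})$. The transformation of part C, applied to both $y$ and $h$, therefore removes them. We obtain Eq. (S2) with an additional $O(e^{-t})$ in $\mathcal R$. The linear part is now the direct sum of $A$ and the stable undriven block.

We use the standard estimate for linear autonomous retarded equations [13]. If no characteristic root has nonnegative real part, then for some $\kappa_1>0$ the solutions with forcing $\mathcal R$ satisfy
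$$
|Y(t)|\le Ce^{-\kappa_1(t-t_1)}\|Y\|_{t_1}+C\int_{t_1}^te^{-\kappa_1(t-t')}|\mathcal R(t')|\,dt'.
$$
For $0<\kappa<\min(\kappa_1,1)$, this gives Eq. (S3) with the extra term $Ce^{-t_1}$.

Take the history $u_D=U$ and $u_Q=-L_{QD}b$ for $t\le t_1$. It has $x=p=v=0$ and $h=O(e^{-t})$, so the bound on $\dot x(t-\tau_j)$ holds from the start. For large $t_1$, the argument of part C gives
$$
|X(t)|\le Ce^{-t_1}e^{-\kappa(t-t_1)}.
$$
By continuous dependence, all sufficiently close histories have $\|X\|=O(e^{-t_1})$ at time $t_1+2\tau_*$. Restarting the estimate there shows that they also converge exponentially.

Thus $d\to0$ on $D$ and $u_Q\to0$ exponentially, while $\dot u_Q=-L_{QD}a+o(1)$ stays bounded. The total energy is therefore that of $U$ multiplied by $1+o(1)$, and Eq. (8) gives the stated limit. ∎

## References

[1] J. Fajans and L. Friedland, Am. J. Phys. **69**, 1096 (2001).

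[2] L. A. Kalyakin, Russ. Math. Surv. **63**, 791 (2008).

[3] A. Kovaleva, *Energy localization and transfer in autoresonant weakly dissipative anharmonic chains*, arXiv:2003.06346.

[4] S. Roy, M. Coccolo, and M. A. F. Sanjuán, *Parametric autoresonance with time-delayed control*, arXiv:2411.10105.

[5] O. A. Sultanov, *Resonances in asymptotically autonomous systems with a decaying chirped-frequency excitation*, arXiv:2103.15882; *Resonances in nonlinear systems with a decaying chirped-frequency excitation and noise*, arXiv:2403.14271.

[6] C. Wargitsch and A. Hübler, Phys. Rev. E **51**, 1508 (1995).

[7] V. Gintautas and A. W. Hübler, *Resonant forcing of nonlinear systems of differential equations*, arXiv:0803.2252.

[8] R. Chacón, Europhys. Lett. **70**, 56 (2005).

[9] R. Chacón, F. Palmero, P. J. Martínez, and S. Roy, *Energy-based theory of autoresonance in chains of coupled damped-driven generic oscillators*, arXiv:2405.04556.

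[10] B. Fiedler, A. López Nieto, R. H. Rand, S. M. Sah, I. Schneider, and B. de Wolff, *Coexistence of infinitely many large, stable, rapidly oscillating periodic solutions in time-delayed Duffing oscillators*, arXiv:1906.06602.

[11] D. K. Hughes, J. Optim. Theory Appl. **2**, 1 (1968).

[12] *NIST Digital Library of Mathematical Functions*, Sec. 22.11. The nome for parameter $1/2$ is $e^{-\pi}$.

[13] J. K. Hale and S. M. Verduyn Lunel, *Introduction to Functional Differential Equations* (Springer, New York, 1993), Chaps. 6 and 7.
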